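\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}\newcommand{\cC}{\mathcal C}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Measurement counts for biharmonic defects]{Measurement counts for planar biharmonic point defects beyond small shifts and two sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

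\begin{abstract}
We count the real numbers needed to recover planar biharmonic point defects from the resolvent correction on an open circular arc. For two defects of positive strength, at every positive shift, seven readings with one complex input are equivalent to the whole response, uniformly as the sites collide. They attain the optimal count and the optimal collision losses at once. Eight readings recover separated pairs of arbitrary signs at every regular shift. For $N$ separated defects of either sign, $4N-1$ readings suffice at every large shift. On sufficiently rich classes every continuous injective measurement map needs $4N-\alpha(N)$ components, where $\alpha(N)$ is the number of ones in the binary expansion of $N$. Thus $4N-1$ is optimal when $N$ is a power of two. Polynomial functions of readings attain the lower bound for all $N$ and all shifts. Restricting to real inputs and tests costs at most one extra reading per input.
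\end{abstract}
\maketitle

\section{Introduction}

A point defect of a plate has three real parameters, two for its site and one for its strength. We ask how many exterior measurements, chosen in advance, determine $N$ such defects stably.

We use the model of Tokmagambetov \cite{T}. The operator is defined by the form $\|\Delta u\|_2^2+\sum_jb_j^{-1}|u(x_j)|^2$ on $H^2(\R^2)$, with sites $x_j\in B(0,R)$ and real inverse strengths $b_j\ne0$. Fix a shift $\lambda>0$ and a nonempty open arc $\gamma\subset\partial B(0,R)$. Let $G$ be the Green function of $\Delta^2+\lambda$, and put $g=G(0)$. The value and normal derivative of $G(\cdot-x)$ on $\gamma$ form a vector $w(x)$ in $\Y=L^2(\gamma;\R)^2$. The response of the configuration $p=(X,b)$ is
\[
 F(p)=-W_XQ^{-1}W_X^*,\qquad Q=\diag(b_j)+\bigl(G(x_i-x_j)\bigr)_{i,j},
\]
where $W_X$ has columns $w(x_j)$.

By \cite[Theorem~3.7]{T}, seven readings recover separated pairs once $\lambda$ is small enough. The example in \cite[Remark~3.9]{T} requires $\lambda<10^{-346}$. For $N\ge2$ sites that paper gives the lower bound $3N+1$, and for $N\ge3$ it gives no explicit global upper bound. Its sharp collision estimates for positive pairs use a measurement matrix of unspecified size.

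We extend the inner product of $\Y$ bilinearly to the complexification. A \emph{reading} is one real number $\Re\langle a,F(p)c\rangle$, with complex \emph{input} $c$ and complex \emph{test} $a$. A \emph{real reading} has real $a$ and $c$; these are the readings counted in \cite{T}. We give both counts throughout. Some enlargement of the design in \cite{T} is unavoidable, because at large shifts one real input fails with any number of tests (Proposition~\ref{prop:noreal}).

\subsection{Main results and their parameter classes}

A configuration is \emph{admissible} if its sites are distinct and $Q$ is invertible. A \emph{class} is a compact set of admissible unordered configurations. A measurement map is \emph{stable} on a class if it is bi-Lipschitz for the Euclidean distance $d_N$ modulo relabeling.

\begin{enumerate}
\item \emph{Separated pairs at every shift.} Seven readings with one input are stable on any class of pairs on which
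\begin{equation}\label{eq:window}
 |b_j+g|>\max\bigl\{|G(x_1-x_2)|,\tfrac45g\bigr\},\qquad j=1,2.
\end{equation}
This holds at every shift if no $b_j$ lies in $[-2g,0]$, and in particular for positive strengths. For given bounds on signed strengths and separation, it holds at all small and all large shifts. Eight readings suffice without \eqref{eq:window} (Theorem~\ref{thm:pairs}).

\item \emph{Positive pairs up to collision.} At every shift, seven readings with one input satisfy
\[
 |\M(p)-\M(\tilde p)|\asymp\|F(p)-F(\tilde p)\|
\]
with no lower bound on the separation (Theorem~\ref{thm:collision}). At separation $h$ they therefore have the optimal losses, $h^{-2}$ for sites and $h^{-3}$ for strengths.

\item \emph{Any number of sites.} For strengths of either sign and every large shift, $4N-1$ readings with one input are stable (Theorem~\ref{thm:N}). The least number of continuous scalar measurements that suffices for all classes is exactly $4N-\alpha(N)$, at every shift (Theorem~\ref{thm:top}). This exceeds $3N+1$ for $N\ge4$.
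\end{enumerate}

\begin{table}[htbp]
\centering\small
\caption{Sufficient counts. The last column is necessary on the classes of Theorem~\ref{thm:top}(a).}
\begin{tabular}{@{}llccc@{}}
\toprule
Configurations & Shift & Readings & Real readings & Lower bound\\
\midrule
Positive pairs, no separation & any & $7$ & $8$ & $7$\\
Separated pairs with \eqref{eq:window} & any & $7$ & $8$ & $7$\\
All separated admissible pairs & any & $8$ & $10$ & $7$\\
$N$ separated sites, either sign & large & $4N-1$ & $4N$ & $4N-\alpha(N)$\\
\bottomrule
\end{tabular}
\end{table}

Some gaps remain. We do not obtain seven \emph{real} readings at every shift, so in this respect the small-shift theorem of \cite{T} is not superseded. We do not decide between seven and eight readings when \eqref{eq:window} fails. For $N\ge3$ the bound $4N-1$ is proved only at large shifts. Its gap $\alpha(N)-1\le\log_2N$ to the lower bound is closed only by nonlinear functions of the response.

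\subsection{Methods and previous work}

Finite-measurement stability on compact classes follows from general principles \cite{AS}. Generic moment maps on atomic measures use about twice the number of parameters \cite{Amir}. Point scatterers with multiple scattering are reconstructed in \cite{APS}. These results do not give the counts above.

As in \cite{T}, one input produces a charge at each site, and a Prony-type argument \cite{BY} recovers the charged sites. In \cite{T} the small shift serves to make the charges positive and the tests nearly polynomial. We need neither property. Our input is a complex exponential growing no faster than $G$ decays, up to a bounded factor, which keeps the charges nonzero. Our tests form a complex interpolation space of exact solutions that contains the conjugate of the input. One pairing is then real, which saves one reading. The spaces in Lemma~\ref{lem:regular} are related to complex geometrical optics solutions \cite{SU}. Proposition~\ref{prop:many} is a range argument of MUSIC type \cite{Kirsch}. From \cite{T} we take boundary approximation, the use of Kergin interpolation \cite{Mic}, and the collision estimates for the full response.

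The number $\alpha(N)$ enters through the work of Fuks \cite{Fuks} and of Cohen and Handel \cite{CH} on configuration spaces and $k$-regular maps; see also \cite{BLZ}. Deducing nonembedding from dual Stiefel--Whitney classes is classical. Bundle reductions like Lemma~\ref{lem:bundle} appear in the work of Brown and Peterson on immersions, surveyed in \cite{RC}. We include a proof and claim no novelty for that lemma.

Section~\ref{sec:tools} sets up the recovery mechanisms. Sections~\ref{sec:pairs}, \ref{sec:collision} and~\ref{sec:N} prove the three results in order.

\section{Boundary readings and regular spaces}\label{sec:tools}

\subsection{The response as a bilinear form}

Put $s=\lambda^{1/4}/\sqrt2$ and $k=(1-i)s$, so that $k^4=-\lambda$. The function $G$ is radial, positive definite and $C^1$, with $|G|\le g=1/(8\sqrt\lambda)$. Moreover $G(r)=-\Im K_0(\bar kr)/(2\pi\sqrt\lambda)$; see \cite[Section~2]{T}. For $\Re z>0$, the formula $K_0(z)=e^{-z}\int_0^\infty e^{-t}(t(t+2z))^{-1/2}dt$ gives $|K_0(z)|\le(\pi/2|z|)^{1/2}e^{-\Re z}$. Hence
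\begin{equation}\label{eq:decay}
 |G(r)|\le g\sqrt{2/(sr)}\;e^{-sr},\qquad |G(r)|\le8g\,e^{-sr},
\end{equation}
where the second bound uses $|G|\le g$ for $sr\le2$.

Fix a closed disk $D\subset B(0,R)$, centred at $0$, that contains all sites under consideration. For functions $f,f'$ on $D$ set
\[
 \F_p(f,f')=f(X)^TQ^{-1}f'(X),\qquad f(X)=(f(x_j))_j.
\]
This is a real symmetric bilinear form. Let $\|\cdot\|_*$ denote the norm of bilinear forms on $C^4(D)$. With $H_a(x)=\langle a,w(x)\rangle$ we have $\langle a,F(p)c\rangle=-\F_p(H_a,H_c)$. Therefore
\begin{equation}\label{eq:Fstar}
 \|F(p)-F(\tilde p)\|\le C\|\F_p-\F_{\tilde p}\|_*.
\end{equation}

A \emph{solution} will mean an entire complex solution of $(\Delta^2+\lambda)v=0$. By \cite[Lemma~3.3]{T}, every solution is a $C^1$ limit of fields $H_a$ on each closed disk in $B(0,R)$ centred at $0$. Interior elliptic estimates upgrade this to convergence in $C^4(D)$. An \emph{ideal reading} with input $u$ is a number $\Re\F_p(u,v)$, where $u$ and $v$ are solutions.

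\begin{lemma}[Realization on the arc]\label{lem:realize}
Let $\M^0$ consist of $m$ ideal readings with $l$ inputs. Suppose that, on some set of admissible configurations,
\begin{equation}\label{eq:dom}
 \|\F_p-\F_{\tilde p}\|_*\le C|\M^0(p)-\M^0(\tilde p)|.
\end{equation}
Then there is a map $\M$ consisting of $m$ readings with $l$ inputs, and another consisting of $m+l$ real readings, such that on this set
\begin{equation}\label{eq:equiv}
 |\M(p)-\M(\tilde p)|\asymp|\M^0(p)-\M^0(\tilde p)|\asymp\|F(p)-F(\tilde p)\|.
\end{equation}
If the set is a class on which $\M^0$ and its differential are injective, then \eqref{eq:dom} holds and both maps are stable.
\end{lemma}
\begin{proof}
Replace each input and test by a field $H_a$ within distance $\varepsilon$ in $C^4(D)$. This changes $\M^0(p)-\M^0(\tilde p)$ by $O(\varepsilon)\|\F_p-\F_{\tilde p}\|_*$, which \eqref{eq:dom} absorbs for small $\varepsilon$. Readings are bounded functionals of $F$, so \eqref{eq:Fstar} gives \eqref{eq:equiv}.

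Write $c=c'+ic''$ and $a=a'+ia''$ with real components. Symmetry of $F$ gives
\[
 \frac{\langle c'-\varepsilon a'',F(c''+\varepsilon a')\rangle-\langle c',Fc''\rangle}{\varepsilon}
 =\Re\langle a,Fc\rangle-\varepsilon\langle a'',Fa'\rangle .
\]
Record $\langle c',Fc''\rangle$ once for each input, and the first real reading in the numerator once for each test. For a small fixed $\varepsilon$, the last term is absorbed by \eqref{eq:equiv}.

For the final assertion, suppose that $|\M^0(p_n)-\M^0(\tilde p_n)|/d_N(p_n,\tilde p_n)\to0$. Along a subsequence both configurations converge, and the limits agree by injectivity. In a local labeling, the normalized differences then accumulate at a unit vector in the kernel of the differential. This is impossible, so $\M^0$ is stable. Since $\|\F_p-\F_{\tilde p}\|_*\le Cd_N(p,\tilde p)$ on a class, \eqref{eq:dom} follows.
\end{proof}

\subsection{Regular spaces of solutions}

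A \emph{$d_0$-pattern of length $n$} is a list of $n$ points of $D$ that can be split into two $d_0$-separated lists. A point occurring twice carries a vector $\xi\in\R^2\setminus\{0\}$. The pattern defines $n$ functionals: $v\mapsto v(x)$ at each point, and also $v\mapsto\xi\cdot\nabla v(x)$ at each repeated point. An $n$-dimensional complex space of solutions is \emph{$d_0$-regular} if these functionals are independent on it for every such pattern. Equivalently, none of its nonzero elements vanishes on a pattern of length $n$.

\begin{lemma}[Regular spaces with controlled growth]\label{lem:regular}
Given $n$ and $d_0$, there is $\Lambda=\Lambda(n,d_0,R)$ with the following property. For every $\lambda>0$ there are $d_0$-regular spaces $V_1\subset\dots\subset V_n$ with $\dim V_j=j$ and $V_1=\C e^{\zeta\cdot x}$, where $|\Re\zeta|\le s+2\Lambda$.
\end{lemma}
\begin{proof}
For $\Lambda\ge1$ define $\sigma>0$ by $s\sinh^2\sigma=\Lambda\cosh\sigma$. Put
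\[
 U=x^{(1)}\cosh\sigma+ix^{(2)}\sinh\sigma,\qquad z=x^{(2)}\coth\sigma-ix^{(1)}.
\]
Then $\Delta=\partial_U^2+(\sinh\sigma)^{-2}\partial_z^2$ on entire functions, and $|z(x)-z(y)|\ge|x-y|$. Write $kU=\zeta\cdot x$. We have
\[
 |\Re\zeta|-s=s\bigl(\sqrt{\cosh2\sigma}-1\bigr)\le2s\sinh^2\sigma/\cosh\sigma=2\Lambda.
\]

Let $\psi(\epsilon)=k(1-\epsilon^2/(k\sinh\sigma)^2)^{1/2}-k$, with $\psi(0)=0$. The function $E_\epsilon=\exp(\epsilon z+kU+\psi(\epsilon)U)$ satisfies $\Delta E_\epsilon=k^2E_\epsilon$. For a polynomial $P$, the function $v_P=P(\partial_\epsilon)E_\epsilon|_{\epsilon=0}$ is thus a solution, and
\begin{equation}\label{eq:vP}
 e^{-kU}v_P=P(z)+\sum_{j\ge2}\gamma_j(x)P^{(j)}(z),\qquad e^{\psi(\epsilon)U}=1+\sum_{j\ge2}\gamma_j\epsilon^j.
\end{equation}
The coefficient of $\epsilon^{2j}$ in $\psi$ has modulus at most $\sqrt2\,s(s\sinh\sigma)^{-2j}$. Also $\|U\|_{C^1(D)}\le C\cosh\sigma$ and $s\sinh\sigma\ge\Lambda$. Hence $\|\gamma_j\|_{C^1(D)}\le C/\Lambda$ for $j<n$, uniformly in $\lambda$. Put $V_j=\{v_P:\deg P<j\}$. Setting $U=0$ in \eqref{eq:vP} shows that $\dim V_j=j$.

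Suppose that for some $j\le n$ regularity fails along a sequence with $\Lambda\to\infty$ and arbitrary shifts. We obtain nonzero polynomials $P$ of degree less than $j$ such that $v_P$ vanishes on a pattern of length $j$. Pass to a subsequence along which each mutual distance of the $z$-coordinates either tends to zero or stays bounded below. The points then form clusters of size one or two, since among any three points two are $d_0$ apart.

Fix a cluster and a point $y$ in it. Along a further subsequence,
\[
 P(z(y)+\cdot)\big/\max_i|P^{(i)}(z(y))|
\]
converges to a nonzero polynomial $P_\infty$. Evaluating \eqref{eq:vP} at $y$ gives $P_\infty(0)=0$. If the cluster has a second point $y'\ne y$, subtract the two equations and divide by $z(y')-z(y)$. Since $|\gamma_i(y')-\gamma_i(y)|\le C\Lambda^{-1}|z(y')-z(y)|$, the limit is $P_\infty'(0)=0$. For a repeated point, division by $\xi\cdot\nabla z$ gives the same conclusion.

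By Hurwitz's theorem, $P$ eventually has at least as many roots near each cluster as the cluster has points. This gives $j$ roots in all, a contradiction.
\end{proof}

\subsection{Two recovery mechanisms}

The \emph{charges} produced by an input $u$ are the entries of $q=Q^{-1}u(X)$.

\begin{proposition}[One input]\label{prop:one}
Let $\cC$ be a $d_0$-separated class of $N$-site configurations, and let $V$ be $d_0$-regular of dimension $2N$. Let $u$ be a solution none of whose charges vanishes on $\cC$. Then $4N$ ideal readings with input $u$ are injective on $\cC$, with injective differential. If $\bar u\in V$, then $4N-1$ suffice.
\end{proposition}
\begin{proof}
Let $v$ run through a real basis of $V$. The $4N$ numbers $\Re\F_p(u,v)$ determine the complex functional
\[
 v\longmapsto\F_p(u,v)=\sum_jq_jv(x_j)\qquad(v\in V).
\]
If $\bar u\in V$, include $i\bar u$ in the basis. Its reading vanishes identically, because $\F_p(u,\bar u)$ is real, and it can be omitted.

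The sites of two configurations together form a pattern of length $2N$, with arbitrary vectors at shared sites. Equal readings therefore give $\sum q_j\delta_{x_j}=\sum\tilde q_j\delta_{\tilde x_j}$. All charges are nonzero, so sites and charges agree. The inverse strengths then agree by
\begin{equation}\label{eq:balance}
 b_jq_j=u(x_j)-\sum_lG(x_j-x_l)q_l.
\end{equation}
A tangent vector $(\dot X,\dot b)$ in the kernel satisfies $\sum_j\bigl(\dot q_jv(x_j)+q_j\dot x_j\cdot\nabla v(x_j)\bigr)=0$ on $V$. Use the pattern in which every site is repeated, with vector $\dot x_j$ whenever $\dot x_j\ne0$. It gives $\dot q=0$ and $\dot X=0$. Differentiating \eqref{eq:balance} gives $\dot b=0$.
\end{proof}

\begin{proposition}[Several inputs]\label{prop:many}
At every shift and on every class, some $N(N+2)$ readings with $N$ inputs are stable.
\end{proposition}
\begin{proof}
Take $V_N\subset V_{N+1}$ from Lemma~\ref{lem:regular}, with $d_0$ the least separation in the class. The form $\F_p(\bar v',v)$ is Hermitian on $V_N$. Its values for $v'\in V_N$ and $v\in V_{N+1}$ are therefore determined by $N^2+2N$ ideal readings with $N$ inputs. Evaluation at the sites is an isomorphism $V_N\to\C^N$.

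Choose $0\ne v\in V_{N+1}$ with $v(X)=0$. If $\tilde p$ has the same readings as $p$, then $\tilde Q^{-1}v(\tilde X)=0$, so $v(\tilde X)=0$. Regularity forces $\tilde X=X$. The block on $V_N$ then gives $\tilde Q=Q$.

For a tangent vector in the kernel, the same $v$ gives $Q^{-1}(\dot x_j\cdot\nabla v(x_j))_j=0$. Regularity forces $\dot X=0$, and the block on $V_N$ gives $\dot Q=0$. Apply Lemma~\ref{lem:realize}.
\end{proof}

\section{Seven readings for separated pairs at every shift}\label{sec:pairs}

At an arbitrary shift we cannot afford the extra growth in Lemma~\ref{lem:regular}. For pairs, the fourth order of the equation provides a regular space containing an exact plane wave.

\subsection{A regular space containing a plane wave}

\begin{lemma}[Three real zeros]\label{lem:three}
Let $\omega=(1+i)\beta$ with $\beta>0$. A nonzero complex solution of $\phi''''=\omega^2\phi''$ has at most three real zeros, counted with multiplicity.
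\end{lemma}
\begin{proof}
For $a>0$ put
\[
 T_a=\omega\tanh\frac{\omega a}2,\qquad J_a=1-\frac{\omega a}{\sinh\omega a},\qquad C_a=\frac{\omega a}2\coth\frac{\omega a}2-1=\frac a2T_a-J_a,
\]
and let all three be zero at $a=0$. For $a>0$ we claim that they are nonzero, with
\begin{equation}\label{eq:sectors}
 \arg T_a\in(\pi/6,\pi/2),\qquad \arg J_a,\ \arg C_a\in(-\pi/6,\pi/2).
\end{equation}
Write $y=\beta a$. Then $\tanh(\omega a/2)$ is a positive multiple of $\sinh y+i\sin y$, and
\[
 -\tan(\pi/12)<-1/\sinh\pi\le\sin y/\sinh y<1.
\]
This proves the claim for $T_a$. In $C_a=\sum_{n\ge1}2iy^2/(iy^2+2\pi^2n^2)$, each term has argument in $(0,\pi/2)$. Finally,
\[
 \frac{\sinh\omega a}{\omega a}=\prod_{n\ge1}\Bigl(1+\frac{2iy^2}{\pi^2n^2}\Bigr)
\]
has modulus greater than one, and the arguments of its factors sum to a number in $(0,y^2/3)$. For $y\le3$ it follows that $\Re J_a>0$ and $\Im J_a>0$. For $y\ge3$ we have $|1-J_a|\le\sqrt2\,y/\sinh y<1/2$. This proves \eqref{eq:sectors}.

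The function $\ell=\phi''-\omega^2\phi$ is affine; extend it to $\C$. Let $\tau-a\le\tau\le\tau+a'$ be three zeros of $\phi$, listed with multiplicity, with $a+a'>0$. Set
\[
 \chi(t)=\frac{\sinh\omega(t-\tau+a)}{\sinh\omega a}\ \text{ on }(\tau-a,\tau),\qquad
 \chi(t)=\frac{\sinh\omega(\tau+a'-t)}{\sinh\omega a'}\ \text{ on }(\tau,\tau+a').
\]
By Green's formula, the integrals of $\chi\ell$ over these intervals are $\phi'(\tau)$ and $-\phi'(\tau)$. If one interval is empty, then $\phi'(\tau)=0$. In every case $\int\chi\ell=0$. Direct integration gives $\omega^2\int\chi=T_a+T_{a'}$ and $\omega^2\int(t-\tau)\chi=J_{a'}-J_a$. Thus $\ell$ vanishes at $\tau+m(a,a')$, where
\[
 m(a,a')=\frac{J_{a'}-J_a}{T_a+T_{a'}}=-m(a',a).
\]
With $m(0,0)=0$ this also holds at a triple zero. For $a+a'>0$, \eqref{eq:sectors} places
\[
 \Gamma(a,a'):=\frac{a'}2-m(a,a')=\frac{\frac{a'}2T_a+C_{a'}+J_a}{T_a+T_{a'}}
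\]
in the open half-plane $-2\pi/3<\arg\Gamma<\pi/3$. Put $\Gamma(0,0)=0$.

Suppose that $t_1\le t_2\le t_3\le t_4$ are zeros, with successive gaps $a_1,a_2,a_3$. If all gaps vanish, then $\phi=0$ by uniqueness. Otherwise the zeros $t_2+m(a_1,a_2)$ and $t_3+m(a_2,a_3)$ of $\ell$ differ by $\Gamma(a_1,a_2)+\Gamma(a_3,a_2)\ne0$. Hence $\ell=0$, and $\phi$ is a multiple of $\sinh\omega(t-t_1)$. That function has no other real zero, so again $\phi=0$.
\end{proof}

\begin{lemma}[The test space]\label{lem:V}
For $0\le\varepsilon<1$ put $t(x)=x^{(2)}+i\varepsilon x^{(1)}$ and $A=(1-\varepsilon^2)\partial_t^2+2ik\varepsilon\,\partial_t$. For all small $\varepsilon>0$, the space
\[
 V=\bigl\{e^{kx^{(1)}}\phi(t(x)):A(A+2k^2)\phi=0\bigr\}
\]
is a four-dimensional space of solutions that contains $e^{kx^{(1)}}$. Evaluations at any four distinct points of $D$ are independent on $V$, and $V$ is $d_0$-regular for every $d_0>0$.
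\end{lemma}
\begin{proof}
We have $\Delta(e^{kx^{(1)}}\phi)=e^{kx^{(1)}}(k^2+A)\phi$ and $(k^2+A)^2+\lambda=A(A+2k^2)$. So $V$ consists of solutions, and $\phi=1$ is allowed.

Let $\phi_0,\dots,\phi_3$ solve the ordinary differential equation with $\phi_j(t)=t^j+O(t^4)$. The determinant of divided differences $\det(\phi_j[t_1,\dots,t_i])_{i,j}$ is continuous in $\varepsilon$ and in $(t_1,\dots,t_4)\in\C^4$. At $\varepsilon=0$ the equation is $\phi''''=4is^2\phi''$, so by Lemma~\ref{lem:three} the determinant is nonzero at all real nodes. By compactness it is nonzero at all nodes in $t(D)$ when $\varepsilon$ is small. Thus a nonzero $\phi$ has at most three zeros in $t(D)$, counted with multiplicity.

For $\varepsilon>0$ the map $t\colon\R^2\to\C$ is a real-linear isomorphism. Distinct points therefore give distinct zeros of $\phi$, and a repeated point of a pattern gives a double zero.
\end{proof}

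\subsection{The seven-reading design}

Let $\M^0_7$ be the seven ideal readings of Proposition~\ref{prop:one} for this space $V$ and the input
\[
 u(x)=e^{(1+i)sx^{(1)}},\qquad\bar u\in V.
\]

\begin{theorem}[Pairs at every shift]\label{thm:pairs}
Fix $\lambda>0$ and a class $\cC$ of pairs.
\begin{enumerate}
\item[(a)] If \eqref{eq:window} holds on $\cC$, then $\M^0_7$ satisfies \eqref{eq:dom} on $\cC$. Seven readings with one input are stable on $\cC$, and so are eight real readings.
\item[(b)] In all cases, eight readings with two inputs are stable on $\cC$, and so are ten real readings.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $r=|x_1-x_2|$ and $y=s(x_2^{(1)}-x_1^{(1)})$. The charge $q_1$ vanishes exactly when
\[
 b_2+g=G(r)e^{(1+i)y}.
\]
The left side is real, and it is nonzero by \eqref{eq:window}. Equality would thus force $y\in\pi\mathbb Z$. If $y=0$, the right side has modulus $|G(r)|$. If $|y|\ge\pi$, then $sr\ge|y|$, and \eqref{eq:decay} bounds the modulus by $g\sqrt{2/\pi}<\frac45g$. Both cases contradict \eqref{eq:window}. The same argument applies to $q_2$.

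Part (a) now follows from Lemma~\ref{lem:V}, Proposition~\ref{prop:one} and Lemma~\ref{lem:realize}. Part (b) is Proposition~\ref{prop:many} with $N=2$, together with the real form of Lemma~\ref{lem:realize}.
\end{proof}

Since $|G|\le g$, condition \eqref{eq:window} holds whenever $b_1,b_2\notin[-2g,0]$. For signed strengths with $|b_j|\ge b_*$, this covers all $\lambda>1/(16b_*^2)$. As $\lambda\to0$, we have $g-G(r)\to\infty$ and $G(r)/g\to1$ uniformly for $d_0\le r\le2R$, by the proof of \cite[Lemma~3.6]{T}. So \eqref{eq:window} also holds at all small shifts for bounded strengths and separation at least $d_0$.

\begin{proposition}[One real input fails at large shifts]\label{prop:noreal}
Let $K\subset B(0,R)$ be a closed disk of diameter greater than $d_0$, and let $0<b_-<b_+$. Consider all $d_0$-separated pairs in $K$ with $b_j\in[b_-,b_+]$. For all large $\lambda$ and every real $c\in\Y$, the map $p\mapsto F(p)c$ is not injective on this class.
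\end{proposition}
\begin{proof}
We have $F(p)c=-\sum_jq_jw(x_j)$ with $q=Q^{-1}H_c(X)$. If $q_j=0$ at some configuration, changing $b_j$ leaves $q$ unchanged, and injectivity fails.

Suppose that no charge vanishes. The ordered class is connected and invariant under exchange, so both charges have one constant sign, say positive. Then
\[
 H_c(x_1)+H_c(x_2)=\sum_j\bigl(b_j+g+G(x_1-x_2)\bigr)q_j>0.
\]
Fix two disks in $K$ at distance greater than $d_0$. On at least one of them, say $B(x_0,\rho)$, we must have $H_c>0$. Put $\psi=(1-|x-x_0|^2/\rho^2)_+^5\in C^4_c$. Just inside the boundary, $\Delta^2\psi>0$. Hence $(\Delta^2+\lambda)\psi>0$ on the open disk for all large $\lambda$. This contradicts $\int H_c(\Delta^2+\lambda)\psi=0$.
\end{proof}

\section{Seven readings up to collision}\label{sec:collision}

Fix $\lambda>0$ and $0<b_-<b_+$. Let $\mathcal P$ be the set of all pairs with distinct sites in $D$ and $b_j\in[b_-,b_+]$. On $\mathcal P$ and on its closure we have $Q\ge b_-I$. We prove \eqref{eq:dom} for $\M^0_7$ on all of $\mathcal P$, beginning near a collision.

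\subsection{The estimate near a collision}

\begin{lemma}[Local comparison]\label{lem:local}
Let $c\in D$. There is $\rho>0$ such that $\M^0_7$ satisfies \eqref{eq:dom} for all $p,\tilde p\in\mathcal P$ with sites in $B(c,\rho)$.
\end{lemma}
\begin{proof}
Below, $o(1)$ refers to $\rho\to0$ and is uniform in $p$ and $\tilde p$. Put $r=|x_1-x_2|$ and
\[
 T_j=b_j+g-G(r),\quad L=(T_1^{-1}+T_2^{-1})^{-1},\quad\theta_j=L/T_j,\quad S=(L+G(r))^{-1}.
\]
For small $\rho$, both $L$ and $S$ lie in a compact subset of $(0,\infty)$. The measure $\mu=\theta_1\delta_{x_1}+\theta_2\delta_{x_2}$ has mass one. Inverting $Q=\diag(T_j)+G(r)\mathbf1\mathbf1^T$, as in the proof of \cite[Theorem~4.4]{T}, gives
\begin{equation}\label{eq:cov}
 \F_p(f,f')=S\mu(f)\mu(f')+L^{-1}\Cov_\mu(f,f'),
\end{equation}
where $\Cov_\mu(f,f')=\mu(ff')-\mu(f)\mu(f')$.

Let $\nu=\mu-\tilde\mu$ and $\tau=t(x)-t(c)$, with $t$ as in Lemma~\ref{lem:V}. Define
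\[
 \nu_j=\max_{a+a'=j}|\nu(\tau^a\bar\tau^{a'})|,\qquad E=|S-\tilde S|+\nu_1+\nu_2+\nu_3.
\]
The measure $\nu$ has mass zero and at most four atoms. The cubic Kergin interpolant of $f$ at these atoms has coefficients within $C\rho\|f\|_{C^4}$ of those of the cubic Taylor polynomial $f_c$ at $c$; see \cite{Mic} and the proof of \cite[Lemma~4.1]{T}. Thus
\begin{equation}\label{eq:kergin}
 \nu(f)=\nu(f_c)+O(\rho E\|f\|_{C^4}).
\end{equation}

\emph{Step 1: moments of two atoms.} Put $\kappa_j=\mu((\tau-\mu(\tau))^j)$ and $d=\tau(x_1)-\tau(x_2)$. Then
\[
 \kappa_2=\theta_1\theta_2d^2,\qquad\kappa_3=\theta_1\theta_2(\theta_2-\theta_1)d^3,\qquad|d|^2=|\kappa_3/\kappa_2|^2+4|\kappa_2|.
\]
Up to conjugation, the mixed central moments of orders two and three are $|\kappa_2|$ and $\kappa_3\bar\kappa_2/|\kappa_2|$. Since $|\tilde\kappa_3|\le C\rho|\tilde\kappa_2|$,
\[
 \Bigl|\frac{\kappa_3\bar\kappa_2}{|\kappa_2|}-\frac{\tilde\kappa_3\bar{\tilde\kappa}_2}{|\tilde\kappa_2|}\Bigr|\le|\kappa_3-\tilde\kappa_3|+C\rho|\kappa_2-\tilde\kappa_2|.
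\]
Passing between raw and central moments of order two or three changes their differences by $O(\rho E)$. Therefore
\begin{equation}\label{eq:graded}
 \nu_j\le|\nu(\tau^j)|+O(\rho E),\qquad j=1,2,3.
\end{equation}

Now take central moments in the Euclidean complex coordinate instead of $\tau$. The same identities hold with $|d|=r$, and the moment differences are still $O(E)$. The formula for $|d|^2$ gives
\[
 |\tilde\kappa_2|\,|r-\tilde r|\le|\kappa_3-\tilde\kappa_3|+\bigl(|\kappa_3/\kappa_2|+2|\tilde\kappa_2|^{1/2}\bigr)|\kappa_2-\tilde\kappa_2|\le CE.
\]
Since $G\in C^1$ and $\nabla G(0)=0$, we have $|G(r)-G(\tilde r)|=o(1)|r-\tilde r|$. Also $L=S^{-1}-G(r)$ and $|\Cov_{\tilde\mu}(f,f')|\le C|\tilde\kappa_2|\|f\|_{C^1}\|f'\|_{C^1}$. Hence
\begin{equation}\label{eq:Lsmall}
 (L^{-1}-\tilde L^{-1})\Cov_{\tilde\mu}(f,f')=o(1)E\,\|f\|_{C^1}\|f'\|_{C^1}.
\end{equation}

\emph{Step 2: linearization.} Subtract the two instances of \eqref{eq:cov} and use \eqref{eq:kergin} and \eqref{eq:Lsmall}. Uniformly for $f,f'$ bounded in $C^4$,
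\begin{equation}\label{eq:linear}
\begin{split}
 (\F_p-\F_{\tilde p})(f,f')={}&(S-\tilde S)f(c)f'(c)+S\bigl[f(c)\nu(f')+f'(c)\nu(f)\bigr]\\
 &+L^{-1}\nu\bigl((f-f(c))(f'-f'(c))\bigr)+o(1)E.
\end{split}
\end{equation}
In particular $\|\F_p-\F_{\tilde p}\|_*\le CE$.

\emph{Step 3: the seven readings control $E$.} Let $\eta=|\M^0_7(p)-\M^0_7(\tilde p)|$. The differential equation in Lemma~\ref{lem:V} has constant coefficients. So $v_j=\bar u\,\phi_j(\tau)$ belongs to $V$ and equals $\bar u(c)\tau^j+O(|\tau|^{j+1})$. Insert $f=u$ and $f'=v_j$ in \eqref{eq:linear}. For $j=1,2,3$, \eqref{eq:kergin} gives
\[
 S|u(c)|^2|\nu(\tau^j)|\le C\eta+C\sum_{j<l\le3}\nu_l+o(1)E.
\]
Using \eqref{eq:graded} successively for $j=3,2,1$, we get $\nu_j\le C\eta+o(1)E$. The test $v_0$ then gives the same bound for $|S-\tilde S|$. Thus $E\le C\eta$ for small $\rho$.
\end{proof}

\subsection{The global estimate}

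\begin{theorem}[Seven readings are equivalent to the response]\label{thm:collision}
For every $\lambda>0$ there is a map $\M$ consisting of seven readings with one input, and another consisting of eight real readings, such that
\[
 C^{-1}\|F(p)-F(\tilde p)\|\le|\M(p)-\M(\tilde p)|\le C\|F(p)-F(\tilde p)\|
 \qquad(p,\tilde p\in\mathcal P).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:realize}, it suffices to prove \eqref{eq:dom} for $\M^0_7$ on $\mathcal P$. If it fails, there are $p_n,\tilde p_n\in\mathcal P$ with
\[
 \|\F_{p_n}-\F_{\tilde p_n}\|_*>n|\M^0_7(p_n)-\M^0_7(\tilde p_n)|.
\]
The left side is bounded. Along a subsequence, the configurations therefore converge to limits with equal ideal readings, possibly with coincident sites. By Lemma~\ref{lem:V}, the limits have the same charge measure $\sum_jq_j\delta_{x_j}$.

For distinct sites this measure has two nonzero atoms, by the proof of Theorem~\ref{thm:pairs}. For a collision at $c$ it is $Su(c)\delta_c\ne0$, by \eqref{eq:cov}. So either all four sites converge to one point, or both limits have distinct sites. The first case contradicts Lemma~\ref{lem:local}. In the second, the tails of both sequences lie in one class of positive pairs, which contradicts Theorem~\ref{thm:pairs}(a).
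\end{proof}

\begin{corollary}[Optimal losses with the optimal count]
For all small $h$, and $p,\tilde p\in\mathcal P$ with separations at least $h$, there is one matching $\pi$ such that
\[
 \|X-\tilde X_\pi\|\le Ch^{-2}|\M(p)-\M(\tilde p)|,\qquad
 \|b-\tilde b_\pi\|\le Ch^{-3}|\M(p)-\M(\tilde p)|.
\]
The seven readings and $C$ do not depend on $h$. Neither exponent can be lowered, and six continuous measurements cannot be injective.
\end{corollary}
\begin{proof}
By \cite[Theorems~4.3 and~4.4]{T}, these inequalities hold with $\|F(p)-F(\tilde p)\|$ on the right, and both exponents are then optimal. Apply Theorem~\ref{thm:collision}. The count follows from \cite[Proposition~3.2]{T}, or from Theorem~\ref{thm:top}(a) below.
\end{proof}

\section{Any number of sites}\label{sec:N}

\subsection{A design with one input}

\begin{theorem}[$4N-1$ readings]\label{thm:N}
Given $N$ and $d_0>0$, there is $C_0=C_0(N,d_0,R)$ with the following property. Let $\cC$ be a compact set of $d_0$-separated $N$-site configurations with $|b_j|\ge b_*>0$, of arbitrary signs. If $b_*\sqrt\lambda\ge C_0$, then $\cC$ is a class on which $4N-1$ readings with one input are stable, and so are $4N$ real readings. With one more reading of either kind, the condition $b_*\sqrt\lambda\ge3N$ suffices.
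\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:regular} with $n=2N$, and take $u=\overline{e^{\zeta\cdot x}}$, so that $\bar u\in V_{2N}$. Put $C_0=3Ne^{4R\Lambda}$. Conjugating $Q$ by $\diag(u(x_j))$ gives $\diag(b_j)+M$, where by \eqref{eq:decay}
\[
 |M_{ij}|=\Bigl|G(x_i-x_j)\frac{u(x_j)}{u(x_i)}\Bigr|\le8ge^{4R\Lambda}\le\frac{b_*}{3N}.
\]
Thus $M\diag(b_j)^{-1}$ has norm at most $1/3$ on $\ell^\infty$, and $Q$ is invertible. The vector $y=(b_jq_j/u(x_j))_j$ solves $y+M\diag(b_j)^{-1}y=\mathbf1$. Hence $|y_j-1|\le1/2$, and no charge vanishes. Proposition~\ref{prop:one} and Lemma~\ref{lem:realize} give the first assertion.

For the second, keep $V_{2N}$ and take $u=e^{(1+i)sx^{(1)}}$. Then $|M_{ij}|\le8g\le b_*/(3N)$, and we use the $4N$ readings of Proposition~\ref{prop:one}.
\end{proof}

\subsection{The exact topological count}

Let $\mathcal U_N$ be the space of $N$-point subsets of $\C$. The coefficients of $\prod_j(z-z_j)$ identify it with an open subset of $\C^N$. Let $\xi$ be the rank-$N$ bundle whose fibre over a subset consists of the real functions on it. Admissible configurations form an open subset of the total space of $\xi$. Put $n_0=N-\alpha(N)$. We use four known facts.
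\begin{enumerate}
\item[(T1)] $\xi\oplus\xi$ is trivial, since the Vandermonde matrix trivializes $\xi\otimes\C$.
\item[(T2)] $\mathcal U_N$ is homotopy equivalent to a finite connected complex $Z$ of dimension $N-1$ \cite{Sal}.
\item[(T3)] $H^j(\mathcal U_N;\mathbb F_2)=0$ for $j>n_0$ \cite{Fuks}.
\item[(T4)] The dual Stiefel--Whitney class $\bar w_{n_0}(\xi)$ is nonzero \cite{CH}.
\end{enumerate}

\begin{lemma}[A complement of rank $n_0$]\label{lem:bundle}
The bundle $\xi$ embeds in the trivial bundle of rank $N+n_0$.
\end{lemma}
\begin{proof}
Work over $Z$. It suffices to split $\xi=\xi'\oplus\R^{\alpha(N)}$. Indeed, $\xi\oplus\xi'$ is then stably trivial by (T1), and it is trivial because its rank exceeds $\dim Z$. If $\alpha(N)=1$, the constant section gives the splitting. Assume that $\alpha(N)\ge2$.

A finite abelian $2$-group with an involution has an invariant filtration with quotients $\mathbb F_2$. So (T3) holds for all local systems of such groups on which $\pi_1(Z)$ acts through $\mathbb Z/2$.

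Let $n_1$ be the odd member of $\{n_0,n_0+1\}$. The obstructions to reducing $\xi$ to rank $n_1$ lie in
\[
 H^{j+1}\bigl(Z;\pi_j(O(N)/O(n_1))\bigr),\qquad n_1\le j\le N-2,
\]
with $\pi_1(Z)$ acting through $\pi_0O(N)$. As $n_1$ is odd, the reduced $\mathbb Z[\frac12]$-homology of this Stiefel manifold vanishes below degree $\min\{2n_1+1,N-1\}=N-1$ \cite{Borel}. By Serre's Hurewicz theorem, the coefficient groups are finite $2$-groups. (For $N=3$ the only one is $\pi_1SO(3)$.) All obstructions therefore vanish. This finishes the proof if $n_0$ is odd.

If $n_0$ is even, then $N\ge6$, and we have reduced $\xi$ to a bundle $\eta$ of odd rank $n_0+1$. Here $\dim Z<2n_0$. In this range $\eta$ has a nowhere zero section if and only if its stable cohomotopy Euler class $e\in\omega^0(Z;-\eta)$ vanishes \cite[Part~II, Section~4]{CJ}.

By the Atiyah--Hirzebruch spectral sequence, this group is built from subquotients of the twisted groups $H^j(Z;\pi^s_{j-n_0-1})$ with $j>n_0$. These have finite odd order by (T3). For $j=n_0+1$, use that the quotient by $2$ injects into $H^j(Z;\mathbb F_2)$.

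The antipodal map of $\eta$ defines an element $\iota\in\omega^0(Z)$ of degree $-1$. It fixes the zero section, so $\iota e=e$. Having degree zero, $1+\iota$ is nilpotent. Hence $2^me=(1+\iota)^me=0$ for large $m$, and $e=0$.
\end{proof}

\begin{theorem}[The count $4N-\alpha(N)$]\label{thm:top}
Fix $N\ge1$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] Let the compact set $K\subset B(0,R)$ contain a disk, let $0<b_-<b_+$, and let $d_0$ be sufficiently small in terms of $N$ and that disk. Consider all $d_0$-separated configurations in $K$ with $b_j\in[b_-,b_+]$. Every continuous injective map from this class to $\R^m$ has $m\ge4N-\alpha(N)$.
\item[(b)] On every class there is a stable map into $\R^{4N-\alpha(N)}$ whose components are polynomials in finitely many readings.
\end{enumerate}
In particular, the count $4N-1$ in Theorem~\ref{thm:N} is optimal when $N$ is a power of two.
\end{theorem}
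\begin{proof}
(a) Map $Z$ by a homotopy equivalence into the configuration space of an open disk in $K$. The image is compact, so it is $2d_0$-separated for small $d_0$. Give every site the inverse strength $(b_-+b_+)/2$. This yields configurations $p_z$, $z\in Z$, in the interior of the class. A vector of $\mathcal E=\xi^{\oplus3}$ over $z$ is a displacement of the sites and inverse strengths of $p_z$.

If $\M$ is continuous and injective, then for a small fixed $\varepsilon>0$ the map
\[
 (z,v)\longmapsto\M(p_z+\varepsilon v)-\M(p_z-\varepsilon v)
\]
is odd and nowhere zero on the unit sphere bundle of $\mathcal E$. Let $e$ be the first Stiefel--Whitney class of the tautological line bundle on $\mathbb P(\mathcal E)$. The sum of $m$ copies of that line bundle has a nowhere zero section, so $e^m=0$.

The module $H^*(\mathbb P(\mathcal E);\mathbb F_2)$ is free over $H^*(Z;\mathbb F_2)$ on $1,e,\dots,e^{3N-1}$. The coefficient of $e^{3N-1}$ in $e^{3N-1+j}$ is $\bar w_j(\mathcal E)$. By (T1) and (T4), $\bar w_{n_0}(\mathcal E)=\bar w_{n_0}(\xi)\ne0$. Hence $m\ge3N+n_0=4N-\alpha(N)$.

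(b) The bundle embedding of Lemma~\ref{lem:bundle} can be taken smooth. It gives a smooth embedding $\Psi$ of all admissible configurations into $\mathcal U_N\times\R^{N+n_0}\subset\R^{4N-\alpha(N)}$. In particular $\Psi$ is stable on the given class $\cC$.

Apply Proposition~\ref{prop:many} to a compact neighbourhood of $\cC$. The resulting readings $\mathcal R$ embed an open neighbourhood of $\cC$ smoothly. So $\Psi=\Phi\circ\mathcal R$ on $\cC$ for some smooth map $\Phi$ on Euclidean space. Approximate $\Phi$ by a polynomial map in $C^1$ on a ball containing $\mathcal R(\cC)$. This changes $\Psi|_{\cC}$ by a map with arbitrarily small Lipschitz constant, so stability is preserved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} G.~S. Alberti, R.~Petit and M.~Santacesaria, \emph{Localization of point scatterers via sparse optimization on measures}, arXiv:2402.00737.
\bibitem{AS} G.~S. Alberti and M.~Santacesaria, \emph{Infinite-dimensional inverse problems with finite measurements}, Arch. Ration. Mech. Anal. 243 (2022), 1--31.
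\bibitem{Amir} T.~Amir, S.~J. Gortler, I.~Avni, R.~Ravina and N.~Dym, \emph{Neural injective functions for multisets, measures and graphs via a finite witness theorem}, arXiv:2306.06529.
\bibitem{BY} D.~Batenkov and Y.~Yomdin, \emph{On the accuracy of solving confluent Prony systems}, SIAM J. Appl. Math. 73 (2013), 134--154.
\bibitem{BLZ} P.~V.~M. Blagojevi\'c, W.~L\"uck and G.~M. Ziegler, \emph{On highly regular embeddings}, arXiv:1305.7483.
\bibitem{Borel} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.
\bibitem{CH} F.~R. Cohen and D.~Handel, \emph{$k$-regular embeddings of the plane}, Proc. Amer. Math. Soc. 72 (1978), 201--204.
\bibitem{RC} R.~L. Cohen, \emph{Immersions of manifolds and homotopy theory}, lecture notes, Stanford University, 2022.
\bibitem{CJ} M.~C. Crabb and I.~M. James, \emph{Fibrewise Homotopy Theory}, Springer, 1998.
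\bibitem{Fuks} D.~B. Fuks, \emph{Cohomologies of the braid group mod $2$}, Funct. Anal. Appl. 4 (1970), 143--151.
\bibitem{Kirsch} A.~Kirsch, \emph{The MUSIC algorithm and the factorization method in inverse scattering theory for inhomogeneous media}, Inverse Problems 18 (2002), 1025--1040.
\bibitem{Mic} C.~A. Micchelli, \emph{A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation}, Rocky Mountain J. Math. 10 (1980), 485--497.
\bibitem{Sal} M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1 (1994), 565--577.
\bibitem{SU} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.
\bibitem{T} N.~Tokmagambetov, \emph{Optimal measurement counts and collision conditioning for planar biharmonic point defects}, arXiv:2611.40819.
\end{thebibliography}

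\end{document}
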